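\documentclass[oneside]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Sets of powers do not define multiplication]{A short proof that Presburger arithmetic with sets of powers does not define multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first count residue classes to show that the signed sums of boundedly many powers of finitely many bases have density zero. We then write down an automorphism of a nonstandard ordered group of integers that fixes every power and does not respect products. Together these steps give a short proof of Schulz's theorem that Presburger arithmetic with finitely many sets of powers does not define multiplication. The proof needs no Diophantine approximation, quantifier elimination or cell decomposition.
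\end{abstract}

\maketitle

\section{Introduction}

\textit{Presburger arithmetic} is the structure $(\Z,<,+)$. For an integer $a>1$, write $a^\N=\{1,a,a^2,\dots\}$. The purpose of this paper is to give a short proof of the following theorem of Schulz \cite{Schulz}.

\begin{thmA}
For any integers $a_1,\dots,a_n>1$, multiplication is not definable in $(\Z,<,+,a_1^\N,\dots,a_n^\N)$.
\end{thmA}

The theorem answers part of a question of Michaux and Villemaire \cite[Question 9]{MV}. For a single base it follows from decidability of the theory, but for two multiplicatively independent bases the theory is undecidable, by Hieronymi and Schulz \cite{HS}. Slightly richer structures do define multiplication. Let $V_a(x)$ be the largest power of $a$ dividing $x$. For multiplicatively independent $a$ and $b$, Villemaire \cite{Villemaire} defined multiplication from addition, $V_a$ and $V_b$, and B\`es \cite{Bes} showed that $b^\N$ can replace $V_b$. Without the order, the structure in Theorem A is superstable, by Conant \cite{Conant}.

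The only earlier proof of Theorem A that we know is the one in \cite{Schulz}. It uses a Diophantine approximation theorem of Schlickewei and Schmidt \cite{SS} to show that Presburger images of sets of powers have density zero. It then describes all definable sets by means of cell decomposition, following Friedman and Miller \cite{FM}, and concludes that the squarefree integers are not among them.

Our proof also has an arithmetic half and a logical half, and we replace both. They are linked by a word length. Given $E\subseteq\Z$, let $\|y\|$ be the least number of terms needed to write the integer $y$ as a sum of elements of $E\cup -E\cup\{1,-1\}$, with repetitions allowed and $\|0\|=0$.

\begin{thmB}
Let $E=a_1^\N\cup\dots\cup a_n^\N$, where $n\geq1$ and $a_1,\dots,a_n>1$. For every $k\in\N$, the set $\{y\in\Z:\|y\|\leq k\}$ has density zero.
\end{thmB}

Theorem B is not new. Unboundedness of the length follows from work of Jarden and Narkiewicz \cite{JN}. The method we use, reduction modulo an integer at which the Carmichael function is small, appears in \'Ad\'am, Hajdu and Luca \cite{AHL}, in Hajdu and Tijdeman \cite{HT}, and in Nathanson \cite{Nathanson}, who credits the idea to Chinta. These authors obtain their moduli from the estimates of \cite{Prachar, APR, EPS}. We need far less than those estimates give. A crude version of Prachar's averaging argument \cite{Prachar} produces suitable moduli from Dirichlet's theorem in a few lines, and we include it in full.

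For the logical half we follow \cite{FM, Schulz} in writing $(\Z,<,+,E)^\#$ for Presburger arithmetic with a predicate for every subset of every Cartesian power $E^r$.

\begin{thmC}
Let $E\subseteq\Z$ be any set whose length function $\|\cdot\|$ is unbounded. Then multiplication is not definable in $(\Z,<,+,E)^\#$.
\end{thmC}

We prove this with a single map $y\mapsto y+\lambda(y)d$ on a nonstandard model, where $\lambda$ is a linear functional. Automorphisms of this shape are known in the study of models of Presburger arithmetic; Je\v{r}\'abek \cite[Section 4]{Jerabek} uses them in classifying the rigid models. What we add is that the length function lets us choose $\lambda$ to vanish on all nonstandard elements of $E$, and that one product then witnesses undefinability. No description of the definable sets is needed.

\begin{proof}[Proof of Theorem A]
We may assume $n\geq 1$. Put $E=a_1^\N\cup\dots\cup a_n^\N$. As $\Z$ does not have density zero, Theorem B shows that $\|\cdot\|$ is unbounded. By Theorem C, multiplication is not definable in $(\Z,<,+,E)^\#$. Each $a_i^\N$ is a subset of $E$, hence one of the predicates of that structure.
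\end{proof}

Theorems B and C are proved in Sections 3 and 4. Section 5 is not needed for Theorem A. It shows that the same automorphism also yields the two auxiliary theorems of \cite{Schulz}.

\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$ and $\Z^+=\{1,2,\dots\}$. The letter $p$ always denotes a prime, and $\varphi$ is Euler's function. Every integer is definable in $(\Z,<,+)$, so it does not matter whether definitions may use parameters.

The \textit{upper density} of $A\subseteq\Z$ is $\limsup_{X\to\infty}|A\cap[-X,X]|/(2X+1)$, and $A$ has \textit{density zero} if this is $0$. A set meeting at most $r$ residue classes modulo $m$ has upper density at most $r/m$.

For any $E\subseteq\Z$, all $y,z\in\Z$ and all $e\in E$, the definition of length gives
\begin{equation}\label{length}
\|y\pm z\|\leq\|y\|+\|z\|,\qquad \|yz\|\leq|y|\,\|z\|,\qquad \|y\|\leq|y|,\qquad \|e\|\leq1.
\end{equation}

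From prime number theory we use Euler's identity $\prod_p(1-1/p)=0$ and the following textbook form of Dirichlet's theorem.

\begin{prop}[{\cite[Theorem 7.3]{Apostol}}]\label{dirichlet}
For each fixed $D\in\Z^+$, as $X\to\infty$,
$$\sum_{\substack{p\leq X\\ p\equiv1\ (\mathrm{mod}\ D)}}\frac{\log p}{p}=\frac{\log X}{\varphi(D)}+O(1).$$
\end{prop}

\section{A Congruence Bound for Sums of Powers}

For $L\in\Z^+$, let $m(L)$ be the product of the primes $p$ such that $p-1$ divides $L$. By Fermat's little theorem,
\begin{equation}\label{fermat}
a^{L+1}\equiv a \pmod{m(L)}\qquad\text{for all }a\in\Z.
\end{equation}
So powers occupy few residue classes modulo $m(L)$, provided that $m(L)$ is much larger than $L$.

\begin{lem}\label{modulus}
For each $k\in\N$, the ratio $m(L)/L^k$ is unbounded.
\end{lem}
\begin{proof}
Since $\prod_p(1-1/p)=0$, we can fix $D$ with $D/\varphi(D)\geq 2k+2$. Let $X$ be a large integer. A prime $p=Dj+1\leq X$ divides $m(Dt)$ whenever $j$ divides $t$. The number of such $t$ in $\{1,\dots,X\}$ is $\lfloor X/j\rfloor\geq X/(2j)\geq DX/(2p)$. By Proposition \ref{dirichlet},
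$$\frac1X\sum_{t=1}^X\log m(Dt)\;\geq\;\frac D2\sum_{\substack{p\leq X\\ p\equiv1\ (\mathrm{mod}\ D)}}\frac{\log p}{p}\;\geq\;(k+1)\log X-O(1),$$
with an implied constant independent of $X$. Some term is at least the average, so some $L\leq DX$ satisfies $\log m(L)-k\log L\geq\log X-O(1)$. Now let $X\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{fermat}, each $a_i^\N$ meets at most $L+1$ residue classes modulo $m(L)$. Hence $E\cup-E\cup\{0\}$ meets at most $2n(L+1)+1\leq5nL$ classes. Since $1\in E$, an integer of length at most $k$ is a sum of exactly $k$ elements of this set. Such integers therefore have upper density at most $(5nL)^k/m(L)$, which Lemma \ref{modulus} makes arbitrarily small.
\end{proof}

\section{An Automorphism of a Nonstandard Model}

Let $E\subseteq\Z$ be arbitrary. Equip $\Z$ with all of its relations and functions, and take a proper elementary extension $\Z^*$, for instance a nonprincipal ultrapower over $\N$. We write $R^*$ for the extension of a relation $R$, and keep the usual notation for order, arithmetic and length. By \textit{transfer} we mean that first-order statements pass between $\Z$ and $\Z^*$. In particular, \eqref{length} holds for $y,z\in\Z^*$ and $e\in E^*$, where lengths may now be nonstandard.

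Call $c\in\Z^*$ \textit{divisible} if it is a multiple of every $j\in\Z^+$. In that case $\Q c$ is a subgroup of $\Z^*$. Fix a divisible $d>0$, such as the factorial of a positive nonstandard element. Note that $d$ exceeds every standard integer.

\begin{lem}\label{shear}
Let $x\in\Z^*$ satisfy $\|dx\|\geq d^3$, and let $c$ be divisible with $0\leq c\leq d$. Then $(\Z^*,<,+)$ has an automorphism $\sigma$ that fixes $E^*\cup\{d\}$ pointwise and satisfies
$$\sigma(x)=x+c,\qquad \sigma(y)-y\in\Q c\quad\text{for all }y\in\Z^*.$$
\end{lem}
\begin{proof}
Put
$$W=\{y\in\Z^*:\|y\|\leq kd\text{ for some }k\in\N\}.$$
By \eqref{length}, $W$ is a subgroup that contains $E^*$ and every $y$ with $|y|\leq kd$ for some $k\in\N$. In particular it contains $d$ and $\Q c$. It contains no $jx$ with $j\in\Z^+$, because $\|jx\|\leq kd$ with $k\in\N$ would give
$$\|dx\|\leq (d/j)\,\|jx\|\leq kd^2<d^3.$$

Thus $x$ is outside the span of $W$ in the rational vector space $\Q\otimes\Z^*$, in which the torsion-free group $\Z^*$ embeds. Choose a linear functional $\lambda:\Q\otimes\Z^*\to\Q$ that vanishes on $W$ and has $\lambda(x)=1$. For $y\in\Z^*$ set
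$$\sigma(y)=y+\lambda(y)c.$$
This map is additive, fixes $W$ pointwise, and sends $x$ to $x+c$. Since $\lambda$ vanishes on $\Q c$, it has the inverse $y\mapsto y-\lambda(y)c$.

To see that $\sigma$ is increasing, let $y>0$. If $y\in W$, then $\sigma(y)=y>0$. Otherwise $y>kd$ for every $k\in\N$, so $y>|\lambda(y)c|$, and again $\sigma(y)>0$.
\end{proof}

Because $\sigma$ fixes $E^*$ pointwise, it preserves $P^*$ for every $P\subseteq E^r$. It also preserves $<$ and $+$. Hence it preserves $R^*$ for every relation $R$ definable in $(\Z,<,+,E)^\#$.

\begin{proof}[Proof of Theorem C]
Given $b\in\Z^+$, choose an integer of length at least $b^3+b$ and write it as $bx+r$ with $0\leq r<b$. Then $\|bx\|\geq b^3$ by \eqref{length}. By transfer, there is $x\in\Z^*$ with $\|dx\|\geq d^3$.

Apply Lemma \ref{shear} with $c=d$. If multiplication were definable, $\sigma$ would preserve it, and so
$$\sigma(dx)=\sigma(d)\sigma(x)=d(x+d)=dx+d^2.$$
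But $\sigma(dx)-dx\in\Q d$. Hence $d^2\in\Q d$, which is absurd because $d$ is nonstandard.
\end{proof}

This completes the proof of Theorem A.

\section{Further Consequences of the Automorphism}

We first note that the hypothesis of Theorem C is necessary. Suppose that all lengths are at most $k$, and let $F=E\cup-E\cup\{0,1,-1\}$. Every subset of $F^r$ is definable in $(\Z,<,+,E)^\#$, as one sees by splitting it according to which coordinates equal $0$, $1$ or $-1$ and which lie in $E$ or $-E$. Every subset of $\Z^s$ is the image of a subset of $F^{ks}$ under the map that sums blocks of $k$ coordinates. So every relation on $\Z$ is definable, including the graph of multiplication.

We now recover the two auxiliary theorems of \cite{Schulz}. For $E\subseteq\Z$ and $b\in\Z^+$, let $T_b=\{x\in\Z:\|bx\|<b^3\}$.

\begin{prop}\label{dichotomy}
Let $E\subseteq\Z$, and let $f:\Z^M\to\Z$ and $S\subseteq\Z$ be definable in $(\Z,<,+,E)^\#$.
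\begin{enumerate}[(i)]
\item The image $f(E^M)$ is contained in some $T_b$.
\item Either $S$ is contained in some $T_b$, or there is $N\in\Z^+$ such that $S$ contains arbitrarily long arithmetic progressions with difference $N$.
\end{enumerate}
\end{prop}
\begin{proof}
If a set $A\subseteq\Z$ is contained in no $T_b$, then transfer gives $x\in A^*$ with $\|dx\|\geq d^3$, and Lemma \ref{shear} applies to this $x$.

(i) Suppose this happens for $A=f(E^M)$. Then $x=f^*(u)$ for some $u\in(E^*)^M$. The automorphism obtained with $c=d$ fixes $u$ and preserves $f^*$, yet it moves $x$. This is a contradiction.

(ii) Suppose it happens for $A=S$. The automorphisms preserve $S^*$, so $x+c\in S^*$ for every divisible $c\in[0,d]$. Consider the set of positive $\nu\in\Z^*$ such that $x+c\in S^*$ for all multiples $c$ of $\nu!$ in $[0,d]$. It contains every positive nonstandard element, and by transfer it has a least element $\nu_0$. Then $\nu_0$ is standard, since otherwise $\nu_0-1$ would also belong to the set. With $N=\nu_0!$ we get $x+iN\in S^*$ for all $i\in\N$. For each $\ell\in\N$, transfer now gives a progression in $S$ with $\ell$ terms and difference $N$.
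\end{proof}

Let $E$ be a finite union of sets of powers. Multiplication by $b$ maps $T_b\cap[-X,X]$ injectively to integers in $[-bX,bX]$ of length less than $b^3$, so $T_b$ has density zero by Theorem B. By (i), every Presburger image $f(E^M)$ has density zero. This is \cite[Theorem B]{Schulz}.

For arbitrary $E$, the set $T_b$ is covered by the finitely many images $h(E^M)$, where
$$h(u_1,\dots,u_M)=\lfloor(r\pm u_1\pm\dots\pm u_M)/b\rfloor,\qquad M\in\N,\quad r\in\Z,\quad M+|r|<b^3.$$
So an ideal of subsets of $\Z$ that contains all Presburger images of Cartesian powers of $E$ contains every $T_b$. By (ii), each subset of $\Z$ definable in $(\Z,<,+,E)^\#$ either belongs to that ideal or contains arbitrarily long progressions with one fixed difference. This is \cite[Theorem C]{Schulz}.

\end{document}
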